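# Beyond the leading term in Dirac-type tiling theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum degree that forces an $H$-factor is known up to $O(1)$ for graphs and up to $o(n)$ for ordered graphs. We study what these error terms contain. For graphs, we show that the $O(1)$ term in the Kühn–Osthus theorem is uncomputable. Up to a constant, it can be the indicator function of any polynomial-time decidable set. For ordered graphs, we disprove a conjecture of Freschi and Treglown by showing that the error term can grow polynomially. We then determine its order of magnitude in terms of degenerate Turán problems.

## 1. Introduction

An *$H$-tiling* is a collection of vertex-disjoint copies of $H$. An *$H$-factor* is a spanning $H$-tiling. Throughout, $h=|H|$.

### 1.1 Graphs

For $h\mid n$, let $\delta(H,n)$ be the least minimum degree that forces an $H$-factor in an $n$-vertex graph. Following Alon and Yuster [1], Komlós [13], and Komlós, Sárközy and Szemerédi [15], Kühn and Osthus [16] proved that
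$$\delta(H,n)=\bigl(1-1/\chi^*(H)\bigr)n+O(1)$$
for an explicit rational number $\chi^*(H)$. This is the best general result. The exact value is known in special cases, such as cliques [11] and, for large $n$, cliques minus an edge [4]. We show that no exact formula of this kind exists in general.

**Theorem 1.** *Let $S\subseteq\mathbb N$ be decidable in polynomial time, with input in binary. From such an algorithm one can compute a connected $15$-chromatic graph $H$ and an integer $a$ such that, for all sufficiently large $t$,*
$$\delta(H,ht)=(h-a)t+11+\mathbf 1_S(t).$$

Thus the error term need not be eventually periodic. For one fixed graph $H$, it records whether $n/h$ is prime.

**Corollary 2.** *No algorithm computes $\lim_{n\to\infty,\ h\mid n}\bigl(\delta(H,n)-(1-1/\chi^*(H))n\bigr)$ from $H$, even under the promise that the limit exists and equals $11$ or $12$.*

*Proof.* Given a Turing machine, apply Theorem 1 to the set of $t$ for which it halts within $\log t$ steps. The limit is $12$ exactly when the machine halts. ∎

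Undecidability was previously known for homomorphism density inequalities [12] and for Turán problems of finite families of hypergraphs [18]. Theorem 1 concerns a single ordinary graph.

### 1.2 Ordered graphs

An *ordered graph* has a linearly ordered vertex set, and copies must respect the order. Let $H$ be an ordered graph with at least one edge. An *interval colouring* partitions $H$ into independent intervals, which may be empty. Let $r=\chi_<(H)$ be the least possible number of intervals, and let $\nu$ be the size of the longest independent interval.

A family of sets is *separated* if, for any two of them, one entirely precedes the other. A complete multipartite graph is separated if its classes are.

Write a rational $\chi>1$ as $q+\theta$, with $q\in\mathbb N$ and $0<\theta\le1$, and put $s=q+1$. A *bottle* is a complete $s$-partite graph with $q$ classes of size $b$ and one class, the *neck*, of size $\theta b$. Call $\chi$ *admissible* if, for some $b$, every separated bottle has an $H$-factor. The ordered critical chromatic number $\chi^*_{cr}$ is the infimum of the admissible values [7, Proposition 5.1].

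Balogh, Li and Treglown [2] asked for the ordered threshold $\delta_<(H,n)$ and found it asymptotically for $r=2$. For $r\ge3$, Freschi and Treglown [7] proved
$$0\le \delta_<(H,n)-(1-1/\chi_{\rm til})n=o(n).\tag{1}$$
Here $\chi_{\rm til}=r$ if $\chi^*_{cr}<r$ and $H$ has a local barrier, and $\chi_{\rm til}=\chi^*_{cr}$ otherwise. A *local barrier* is a pair $i\ne j$ such that, whenever the $i$th class of an interval $(r+1)$-colouring is a single vertex, that vertex has a neighbour in the $j$th class. Lang [17] recovered this asymptotic threshold from a general framework.

Let $\lambda(H,n)$ be the largest number of vertices missed by a maximum $H$-tiling, over all $n$-vertex ordered graphs of minimum degree at least $(1-1/\chi^*_{cr})n$. It is known that $\lambda(H,n)=o(n)$ [2, 7]. Freschi and Treglown [7, Conjecture 15.1] conjectured that $\lambda(H,n)=O(1)$, as Shokoufandeh and Zhao [21] proved for unordered graphs.

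**A counterexample.** Let $H$ be the separated $K_{2,2,2}$, so that $\chi^*_{cr}=\chi_{\rm til}=3$ [7, Proposition 11.3]. Let $6\mid n$ and $k=\lfloor c\sqrt n\rfloor$, where $c>0$ is small. Take the complete tripartite graph with classes $X_1<X_2<X_3$ of sizes $n/3+2k$, $n/3-k$ and $n/3-k$. Add a $C_4$-free graph of minimum degree at least $3k$ inside $X_1$, for example a random induced subgraph of a polarity graph [6].

The minimum degree is at least $2n/3+k$. The fifth vertex of any copy of $H$ lies in $X_3$, since otherwise its first four vertices form a $C_4$ in $X_1$. Hence every $H$-tiling misses at least $3k$ vertices.

We prove that constructions of this kind determine the error term.

Fix $\chi=q+\theta$. A **frame** is an ordered graph $T$ with a partition $X_1,\dots,X_s$ such that all edges between different classes are present and each of $X_2,\dots,X_s$ is an independent interval of size $h$. The indexing need not follow the order, and $X_1$ need not be an interval. The *core* $T[X_1]$ is arbitrary. The *density* of the frame is $e(T[X_1])/|X_1|$. Below, the weight of a set is the sum of the weights of its vertices.

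* A **space barrier** is a frame admitting real vertex weights, equal to $w_i$ on $X_i$, such that $w_1+\dots+w_q+\theta w_s=0$, $w_1>w_s$, and every copy of $H$ has weight at most $0$.
* A **lattice barrier** is defined only when $\chi=r$. It consists of a frame and possibly one *extra vertex*. The extra vertex splits none of $X_2,\dots,X_s$, and is joined to every class except one of these. We require weights in $\mathbb R/\mathbb Z$ that are constant on each of $X_2,\dots,X_s$, are not all equal outside the core, and give all copies of $H$ the same weight.

Let $\tau_H(n)$ be the largest density of a space barrier with $|X_1|\le n$, for $\chi=\chi^*_{cr}$. Let $\tau^*_H(n)$ be the largest density of a barrier of either kind with $|X_1|\le n$, for $\chi=\chi_{\rm til}$. An empty maximum is $0$. Up to $O(1)$, each function is a maximum of finitely many normalised Turán functions for patterns on at most $h$ vertices (Section 4).

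**Theorem 3.** *For every ordered graph $H$ with an edge,*
$$1+\max_{N\le n}\lambda(H,N)=\Theta(1+\tau_H(n)).\tag{i}$$
*If $\chi_<(H)\ge3$, then also*
$$1+\max_{N\le n,\ h\mid N}\bigl(\delta_<(H,N)-(1-1/\chi_{\rm til})N\bigr)=\Theta(1+\tau^*_H(n)).\tag{ii}$$

**Corollary 4.** *Both $\lambda(H,n)$ and the error term in (1) are $O(n^{1-1/\nu})$. For $H=K_{2,2,2}$ and $6\mid n$, both are $\Theta(\sqrt n)$.*

Part (ii) covers the same graphs $H$ as (1). We do not treat perfect tilings when $r=2$.

**Sources of ideas.** Splitting off nearly independent sets and correcting their sizes with stars goes back to [15, 16]. We use absorption [20] in the form developed in [19]. Turán-type error terms were found for hypergraph tilings by Gao, Han and Zhao [8]. Our encoding of computations adapts ideas on bounded-degree spectra from Dawar and Kopczyński [5].

## 2. Tiling with bottles

Fix $\chi=q+\theta$ and $b$. Let $G$ be an ordered graph on $V=[n]$, put $m=n/\chi$, and assume $\delta(G)\ge n-m$. Thus every vertex has at most $m$ non-neighbours, counting itself.

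All our upper bounds on thresholds are proved by contradiction, so $G$ runs through a sequence with $n\to\infty$. We pass to subsequences freely, and implied constants may depend on the sequence. We are also given a function $k\to\infty$ with $k=o(n)$.

Divide $V$ into $L=5s^2b$ nearly equal intervals, called *cells*. A separated family is *tidy* if each of its sets lies in one cell. We use two standard facts.

* **Supersaturation.** Suppose a family contains a proportion $\rho$ of $V^\ell$. By Hölder's inequality, a proportion at least $\rho^{p^\ell}-O(1/n)$ of all choices of $\ell$ $p$-tuples have distinct entries and have all their transversals in the family.
* **Tidying.** Any $\ell$ disjoint sets have separated subsets of $1/\ell$ times their sizes, rounded down [2, Lemma 6.2]. So a sufficiently large blow-up contains a tidy blow-up of any prescribed size. We can also ensure that each class lies on one side of each of boundedly many given vertices. By double counting, a positive proportion of large blow-ups gives a positive proportion of tidy ones.

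### The partition

Choose $j$ maximal such that, along a subsequence, there are disjoint sets $B_1,\dots,B_j$ of size $m+o(n)$, each spanning $o(n^2)$ edges. Let $B_0$ contain the remaining vertices. Either $j\le q$, or $j=s$ and $\theta=1$.

By the degree condition, there are $o(n^2)$ non-edges between different sets $B_i$. Hence there is $\varepsilon\to0$ with the following properties. For $i\ge1$ we have $||B_i|-m|\le\varepsilon n$. All but $\varepsilon n$ vertices are *typical*: they have at most $\varepsilon n$ non-neighbours outside their own set and, unless that set is $B_0$, at most $\varepsilon n$ neighbours inside it.

Let $\beta\to0$ slowly. We may make this convergence as slow as we wish. Call a quantity *negligible* if it is $O(\beta^Cn)$ for every fixed $C$, and use the same word for sets and tilings of that size. Write $\tilde O(1)$ for a quantity bounded by $\beta^{-O(1)}$. We choose $\beta$ so that $\varepsilon n$ and $k$ are negligible and $1/\beta\le\log k$. In particular, $\tilde O(1)\le k^{o(1)}$.

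For $i\ge1$, let $A_i$ consist of the vertices with at most $\beta n$ neighbours in $B_i$. These sets are disjoint by the degree condition. Let $A_0$ contain the remaining vertices. Typical vertices of $B_i$ lie in $A_i$, so the *parts* $A_i$ have the following properties.

* **(P1)** For $i\ge1$, $|A_i|=m+O(\varepsilon n)$. Every vertex of $A_i$ has $o(n)$ neighbours inside $A_i$ and $o(n)$ non-neighbours outside it.
* **(P2)** Every vertex of $A_0$ has at least $\beta n/2$ neighbours in each other part.
* **(P3)** A typical vertex has $O(\varepsilon n)$ non-neighbours outside its part.
* **(P4)** For some constant $0<\gamma<1/s$, every subset of $A_0$ of size at least $m-\gamma n$ spans at least $\gamma n^2$ edges.

Property (P4) follows from the maximality of $j$.

Put $\alpha_0=1-j/\chi$ and $\alpha_i=1/\chi$ for $i\ge1$. The *imbalance* of a set $X$ is the vector $(|X\cap A_i|-\alpha_i|X|)_{i=0}^j$. We write $\mathbf e_i$ for unit vectors.

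**Lemma 5.** *Fix $p$. Let $Z$ be negligible, and let $X\subseteq A_i\setminus Z$ have size at least $\beta^{-C}$, where $C$ is a large constant. Then $G-Z$ contains a tidy complete multipartite graph with classes of size $p$, one of them inside $X$. It has one class in each of $A_1,\dots,A_j$ and $s-j$ classes in $A_0$, except that it has one class in $A_0$ when $j=s$ and $i=0$.*

*For $l\notin\{0,i\}$, the class in $A_l$ can be taken inside any prescribed subset in which every vertex of $X$ has at least $\beta^3n$ neighbours.*

*Proof.* Extend each $x\in X$ greedily to a clique with the required pattern, using typical vertices outside $Z$. In a part other than $A_0$ there are at least $\beta^3n/2$ choices. In $A_0$ there are at least $|A_0|-(q-j)m-o(n)=\theta m-o(n)$ choices.

By supersaturation, a proportion $\beta^{O(1)}$ of all tuples of the appropriate length form a large blow-up of the remaining pattern inside $N(x)$. If $C$ is large, one such blow-up lies in the neighbourhoods of many vertices of $X$. Add these vertices as a class and tidy. ∎

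Unless $j=s$ and $i=0$, this graph contains a bottle of imbalance zero that meets $X$. So we can cover all but $\tilde O(1)$ vertices of any negligible subset of $A_i$ by disjoint separated bottles of imbalance zero, avoiding a given negligible set of other vertices.

For $j\le q$, put $u=q-j$. A *small bottle* has $u$ classes of size $b$ and a neck of size $\theta b$.

**Lemma 6.** *Let $j\le q$, and let $R\subseteq A_0$ satisfy $|A_0\setminus R|=o(n)$. Then $G[R]$ has a tiling by tidy small bottles that misses $O(1)$ vertices.*

*Proof.* This is trivial for $u=0$, so assume $u\ge1$.

*Step 1.* We claim that there is a constant $\gamma'>0$ such that, for every fixed $\eta>0$, every $R'\subseteq A_0$ with $|A_0\setminus R'|\le\gamma'n$ has such a tiling missing at most $\eta n$ vertices.

Apply the degree form of the regularity lemma to $G[R']$, with parameters much smaller than $\eta$ and $\gamma'$. Suppose there are $N$ clusters of size $M$, and put $\mu=(m+\gamma'n)/M$, which we may assume is large. In the reduced graph, every cluster has at most $\mu$ non-neighbours. By (P4), every set of at least $(1-\gamma)\mu$ clusters spans an edge. Also $N>u\mu$ and $(u+\theta)\mu\le(1+\zeta)N$, where $\zeta\to0$ as $\gamma'\to0$.

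A *load vector* assigns the values $1,\dots,1,\theta$ to the vertices of a $(u+1)$-clique of clusters. We show that the all-ones vector is a nonnegative combination of load vectors. Otherwise, Farkas' lemma gives weights on the clusters with positive sum such that every load vector has weight at most zero. Place the clusters at positions $0,1/\mu,2/\mu,\dots$ in decreasing order of weight.

Choosing common neighbours greedily gives a clique $K^0$ whose positions are at most $0,1,\dots,u$. For $1\le i\le u$, the common neighbourhood of any $i-1$ clusters contains an edge with both positions at most $i-\gamma$. So there is also a clique $K^i$ satisfying the same bounds, except that $i-1$ and $i$ are both replaced by $i-\gamma$.

Give the last vertex of each clique load $\theta$. Combine $K^1,\dots,K^u$ with coefficient $\gamma/2$ each, and $K^0$ with coefficient $1-u\gamma/2$. The total load on positions at most $x$ is at least
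$$\begin{cases}i-\gamma/2&\text{if } i-1\le x<i-\gamma,\\ i+\theta\gamma/2&\text{if } i-\gamma\le x<i.\end{cases}$$
It is therefore at least $x+\theta\gamma/2$ for $x<u$, and it equals $u+\theta$ for $x\ge u$. The uniform load of total mass $u+\theta$ puts at most $(1+\zeta)(x+1/\mu)$ on these positions. For small $\gamma'$, our combination thus dominates the uniform load on every initial segment. It has positive weight, a contradiction.

For each load vector, with coefficient $c$ say, greedily remove $\lfloor(1-\eta/2)cM/b\rfloor$ tidy small bottles from the corresponding clusters. Every cluster retains at least $\eta M/2$ vertices, so the counting lemma and tidying always supply the next bottle. This proves the claim.

*Step 2.* Put $u'=u+1$ if $\theta<1$, and $u'=u+2$ if $\theta=1$. Place a small bottle in a complete $u'$-partite graph by choosing the class of its neck (if $\theta<1$) or the omitted class (if $\theta=1$). The resulting $u'$ size vectors form a basis of $\mathbb Q^{u'}$, and their sum is a multiple of $\mathbf 1$. Hence there are positive integers $\ell,p$ such that both
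$$p\mathbf 1\quad\text{and}\quad p\mathbf 1-\ell b(\mathbf e_1+\dots+\mathbf e_u)$$
are nonnegative integer combinations of them.

A *block* is a tidy complete $u'$-partite graph in $G[R]$ with labelled classes $Y_1,\dots,Y_{u'}$ of size $p$. It *serves* $x$ if $Y_1,\dots,Y_u$ lie in $N(x)$ and outside the cell of $x$. A block can be perfectly tiled by tidy small bottles. So can a block together with any $\ell\theta b$ further vertices that it serves and that lie in one cell: use these vertices as $\ell$ necks.

Every $x\in R$ is served by $\Omega(n^{pu'})$ blocks. Indeed, any $u$ vertices have at least $\theta m-o(n)$ common neighbours in $R$. We can therefore choose a $u$-clique in $N(x)$ outside the cell of $x$ in $\Omega(n^u)$ ways. Each extends to a $u'$-clique in $\Omega(n^{u'-u})$ ways, using (P4) if $\theta=1$. Now supersaturate and tidy.

Choose $cn$ random tuples of length $pu'$, with $c$ small, and discard non-blocks and intersecting pairs. By the Chernoff and Markov inequalities, we obtain disjoint blocks on at most $\gamma'n/2$ vertices such that every $x\in R$ is served by at least $c'n$ of them, for some $c'>0$.

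Apply Step 1 to the rest of $R$, with $\eta<c'/2$. Then absorb uncovered vertices into unused blocks for as long as possible. Throughout, each uncovered vertex is served by at least $c'n/2$ unused blocks. So some unused block serves a proportion $c'/2$ of the uncovered vertices. The process therefore stops only when $O(1)$ vertices remain. ∎

**Lemma 7.** *Suppose $V\setminus U$ is negligible and the imbalance of $U$ has norm $\Delta$. Then $G[U]$ has a tiling by separated bottles that misses $O(\Delta)+\tilde O(1)$ vertices. No vertex need be missed if $j=s$, $\Delta=0$, and each $U\cap A_i$ meets each cell in a multiple of $b$ vertices.*

*Proof.* If $j=s$, discard the $O(\Delta)$ vertices of $U\cap A_0$. Otherwise, cover all but $\tilde O(1)$ atypical vertices of $U\cap A_0$ by bottles of imbalance zero, discard the other atypical vertices of $A_0$, and apply Lemma 6 to what remains of $A_0$.

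For $i\ge1$, split the remaining vertices of $A_i$ into $b$-sets, each within a cell, discarding $O(1)$ vertices. After discarding $O(\Delta)+\tilde O(1)$ more, each part in use contains the same number $N=(1-o(1))m/b$ of pieces.

Join the pieces one part at a time. A partial bottle and a $b$-set are *compatible* if they are completely joined and use different cells. By (P1) and (P3), each object is incompatible with at most $o(n)+2sn/L<N/2$ objects on the other side. Hall's theorem gives a perfect matching at each step. Under the additional hypotheses, nothing is discarded. ∎

Let $H$ be an ordered or unordered graph. A set $C$ *links* $x,y\notin C$ if both $G[C+x]$ and $G[C+y]$ have $H$-factors. Call $G$ *closed* if, for some fixed $\ell$, every two vertices are linked by $\Omega(n^{\ell-1})$ sets of size $\ell-1$.

**Lemma 8.** *Suppose $G$ is closed, $h\mid n$, and every separated bottle has an $H$-factor. Then there is a set $Q$ of size $o(k)$, with $h\mid |Q|$, that has the following property. If deleting some negligible $H$-tiling from $G-Q$ leaves a set of imbalance $\tilde O(1)$, then $G$ has an $H$-factor.*

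*Proof.* Put $K=\lfloor k^{1/(2h)}\rfloor$. Choose $K$ random pairs $(C,y)$, where $|C|=\ell-1$ and $y\notin C$. By the Chernoff and Markov inequalities, there is an outcome in which the pairs are disjoint and all but $e^{-\Omega(K)}n$ vertices $x$ are *good*, meaning that $C$ links $x$ and $y$ for $\Omega(K)$ of the pairs. Discard the pairs for which $G[C+y]$ has no $H$-factor.

For each $h$-set $Y$ of the remaining vertices $y$, take a fresh copy of $H$ and link its vertices to those of $Y$ by $h$ fresh disjoint sets. The copy and these sets together have an $H$-factor, both with and without $Y$.

Let $Q$ consist of the pairs and all these sets. Then $|Q|=O(K^h)=o(k)$, and $G[Q]$ has an $H$-factor. So does $G[Q\cup W]$ for every set $W$ of $\tilde O(1)$ good vertices outside $Q$ with $h\mid|W|$. To see this, exchange the vertices of $W$ for distinct vertices $y$, and absorb those in groups of $h$.

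Now delete $Q$ and the given tiling. The bad vertices form a negligible set. Cover all but $\tilde O(1)$ of those that remain by bottles of imbalance zero. (If $j=s$, only $\tilde O(1)$ vertices of $A_0$ remain in any case.) Cover the others individually, using closedness. The imbalance is still $\tilde O(1)$. Lemma 7 now leaves $\tilde O(1)$ good vertices, which $Q$ absorbs. ∎

## 3. Proof of Theorem 1

### 3.1 Computations as regular graphs

**Lemma 9.** *From a Turing machine $\mathcal M$ one can compute an integer $g$ and a finite family $\mathcal F$ of graphs of maximum degree $12$ with the following properties.*

1. *For every large $N$, there is an $\mathcal F$-free graph on $N$ vertices with all degrees in $\{11,12\}$.*
2. *If $\mathcal M$ runs in polynomial time and $N$ is large, there is a $12$-regular $\mathcal F$-free graph on $gN+1$ vertices if and only if $\mathcal M$ accepts $N$.*

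*Proof.* A *structure* is a finite set with labels from a fixed finite alphabet and six partial injections: $\mathrm{next}$, $\pi_0$, $\pi_1$, $\mathrm{right}$, $\mathrm{up}$ and $\mathrm{read}$. We impose rules that can be checked within a bounded distance of each element.

An element is labelled *start* exactly when it has no predecessor under $\mathrm{next}$. Every element carries a bit. Starts carry $0$, and bits alternate along $\mathrm{next}$. The domain of $\pi_i$ is the set of elements with bit $i$, and we put $\pi=\pi_0\cup\pi_1$. We require that $\pi$ fixes starts and that, whenever $\mathrm{next}(x)$ exists,
$$\pi(\mathrm{next}(x))=\begin{cases}\pi(x)&\text{if $x$ has bit }0,\\ \mathrm{next}(\pi(x))&\text{if $x$ has bit }1.\end{cases}$$

A cycle of $\mathrm{next}$ has even length $2\ell$, and its image under $\pi$ is a cycle of length at most $\ell$. Considering a shortest cycle shows that there are none. Therefore a structure of size $N\ge1$ with at most one start is a single path $0,1,\dots,N-1$, with $\pi(x)=\lfloor x/2\rfloor$. The bits of $N-1,\pi(N-1),\dots,0$ spell $N-1$ in binary.

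Convert $\mathcal M$ into a one-tape machine that receives $N$ in this format, and impose the usual rules for its computation table. Some elements are labelled as *squares*. A square carries a tape symbol, possibly a machine state, and flags saying whether it is in a bottom row or a top row. Rows are maximal paths under $\mathrm{right}$, and the flags are constant along rows. The rules are as follows.

* An element with no successor begins a bottom row, reads itself, and carries the initial state.
* A bottom square carries the bit of the element $z$ that it reads. If $z$ is a start, the row ends. Otherwise the following square reads $\pi(z)$ and carries no state.
* Every square outside a top row has an upper neighbour. The map $\mathrm{up}$ commutes with $\mathrm{right}$ along the row and preserves its beginning. The row above has one additional square, and its labels follow the transition rule.
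* A state in a top row is accepting.

Starting from the bottom row, these rules force the successive configurations of the machine. The rows grow in length, so a finite structure must reach a top row, and the machine accepts. Conversely, an accepting polynomial-time computation needs only $(\log N)^{O(1)}\le N$ squares. Hence, for large $N$, there is a structure of size $N$ that obeys the rules and has at most one start exactly when $\mathcal M$ accepts $N$.

We now encode structures as graphs. Extend the six maps to permutations $f_1,\dots,f_6$, recording their original domains in the labels. A *small blob* is $K_{13}$ minus an edge. A *large blob* is $K_{14}$ minus a perfect matching and one further edge. Each blob has two vertices of degree $11$, its *ports*, and all its other vertices have degree $12$.

For every element $x$ and every $i$, join $x$ to $f_i(x)$ by a chain of blobs, connected through their ports by single edges. The sequence of blob sizes is a codeword for $i$ and the label of $x$. Choose codewords of equal length that begin with a small blob and end with a large one. Give them equally many large blobs, except that the codewords for $i=1$ and a start label have one more. A structure of size $N$ with one start then becomes a $12$-regular graph on $gN+1$ vertices, for a constant $g$.

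The edges lying in triangles are exactly the edges of blobs. So blobs, elements, chains, directions and labels can all be recognised locally. There is therefore a computable $\rho\ge1$ such that a $12$-regular graph encodes a structure obeying the rules exactly when each of its balls of radius $\rho$ passes a fixed test. The ball also shows whether its centre is a start.

Consider graphs of maximum degree $12$ with one or two roots, in which every vertex is within distance $\rho+1$ of a root and every vertex within distance $\rho$ of a root has degree $12$. Put such a graph in $\mathcal F$ if it has one root whose ball fails the test, or two distinct roots that are both starts. When it is a subgraph of a $12$-regular graph, its roots have the same $\rho$-balls in both graphs. This proves property 2.

Every member of $\mathcal F$ has a vertex of degree $12$ all of whose neighbours have degree $12$. So disjoint unions of small blobs and copies of $K_{12}$ prove property 1. ∎

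### 3.2 One tile simulates the family

Put $d=12$, $q=14$, $\mathcal F^+=\mathcal F\cup\{K_{1,d+1}\}$, $\sigma=|\mathcal F^+|+1$ and $M=\sigma+qd$. Start with a complete $q$-partite graph with classes $C_1,\dots,C_q$ of size $M$. Add a vertex $z_0$ joined to all of it. For each $F\in\mathcal F^+$, add:

* a copy of $F$, completely joined to $z_0$ and $C_q$;
* independent sets $Y_{F,2},\dots,Y_{F,q-1}$ of size $M$, where $Y_{F,i}$ is completely joined to this copy of $F$, to $z_0$, and to every $C_l$ with $l\notin\{i,q\}$;
* a vertex $z_F$, completely joined to $C_1,\dots,C_{q-1}$ and to every $Y_{F,i}$.

Attach one leaf to a vertex of $C_1$.

Colour $C_l$ with $l$. Colour the leaf and every $Y_{F,i}$ with $q$. Colour $z_0$ and every $z_F$ with $q+1$. Colour each $F$ properly with $1,\dots,q-1$, which is possible because $q-1=d+1$.

Let $a$ be a multiple of $g$ larger than the number of vertices so far. Attach leaves to $z_0$ to bring each of the first $q$ colour classes up to size $a$. The resulting graph $H$ is connected and $(q+1)$-chromatic, and $h=qa+\sigma$. It has three further properties.

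**(H1)** *For $i\le q$ and $l\le q+1$, there is a proper colouring with class sizes $(a,\dots,a,\sigma)+\mathbf e_l-\mathbf e_i$.*

This follows by recolouring at most two leaves.

**(H2)** *For each $F\in\mathcal F^+$, there is a partition of $H$ into $q+1$ classes such that the first induces $F$ plus isolated vertices, the others are independent, and the last has size $\sigma-1$.*

Indeed, recolour $z_F$ with $q$, each $Y_{F,i}$ with $i$, and all of $F$ with $1$.

**(H3)** *Suppose $V(H)$ is partitioned into an independent set $W$ and sets $U_1,\dots,U_q$ that induce $\mathcal F^+$-free graphs. Then $|W|\ge\sigma$.*

Suppose $|W|<\sigma$. Each $C_l$ has more than $d$ vertices in some $U_i$, and no vertex completely joined to $C_l$ can lie in that $U_i$. After relabelling, we may therefore assume that $C_l$ has more than $d$ vertices in $U_l$ for every $l$. It follows that $z_0\in W$.

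Some $z_F$ lies outside $W$, and hence in $U_q$. Each $Y_{F,i}$ lies in $U_i\cup U_q$ and has at most $d$ vertices in $U_q$. It thus has more than $d$ vertices in $U_i$. The copy of $F$ must now avoid $W$ and $U_2,\dots,U_q$. So it lies in $U_1$, a contradiction.

**Proposition 10.** *Put $\kappa(t)=d$ if there is a $d$-regular $\mathcal F$-free graph on $at+1$ vertices, and $\kappa(t)=d-1$ otherwise. Then $\delta(H,ht)=(h-a)t+\kappa(t)$ for all large $t$.*

*Proof. Lower bound.* Take a complete multipartite graph with $|U_1|=at+1$, $|U_2|=\dots=|U_q|=at$ and $|W|=\sigma t-1$. Put an $\mathcal F^+$-free graph of minimum degree at least $\kappa(t)$ inside $U_1$. Put one of minimum degree at least $d-1$ inside each other $U_i$. The minimum degree is at least $(h-a)t+\kappa(t)-1$, and (H3) rules out an $H$-factor.

*Upper bound.* Take a sequence of counterexamples $G$ with $n=ht$, and order their vertices arbitrarily. Apply Section 2 with $\chi=h/a$, $b=a$ and $k=\sqrt n$. Then $m=at$, $\theta=\sigma/a<1$, and every bottle contains a spanning copy of $H$.

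Suppose first that $j<q$. Any two vertices have $\Omega(n)$ common neighbours, and each of these lies in $\Omega(n^q)$ copies of $K_{q+1}$. By supersaturation, there are $\Omega(n^{h-1})$ copies of $H$ minus a leaf that either of the two vertices can complete. So $G$ is closed. Take $Q$ from Lemma 8.

The graph supplied by Lemma 5 has at least two classes in $A_0$. By (H1), it contains copies of $H$ with imbalance $\pm(\mathbf e_i-\mathbf e_0)$ for each $1\le i\le j$. The imbalance of $V\setminus Q$ is negligible, so we can cancel it by removing such copies. Lemma 8 then gives an $H$-factor.

Now suppose that $j=q$. Put $\xi_i=|A_i|-at$ for $i\ge1$, so that $\delta(G[A_i])\ge\xi_i+\kappa(t)$. We claim that if $\xi_i>0$, then $G[A_i]$ contains $\xi_i$ disjoint members of $\mathcal F^+$.

If $\xi_i=1$ and $\kappa(t)=d-1$, then $G[A_i]$ has $at+1$ vertices and minimum degree at least $d$. Either it contains $K_{1,d+1}$, or it is $d$-regular and so contains a member of $\mathcal F$.

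In all other cases, $\delta(G[A_i])\ge d+\xi_i/2$. Suppose we have chosen fewer than $\xi_i$ disjoint copies of $K_{1,d+1}$. By (P1), they meet $o(\xi_in)$ edges of $G[A_i]$. Some unused vertex has fewer than $\xi_i/2$ neighbours in them, and is the centre of another star. This proves the claim.

Let $\xi$ be the sum of the positive $\xi_i$, so $\xi=O(\varepsilon n)$. Using (H2), (P1) and (P3), greedily extend the chosen graphs to $\xi$ disjoint copies of $H$, each with $\sigma-1$ vertices in $A_0$. Delete them, and put $t'=t-\xi$. The number of remaining vertices in $A_0$ is
$$\sigma t-\sum_i\xi_i-(\sigma-1)\xi\ \ge\ \sigma t'.$$
Listing $A_0$ last, the vector of remaining part sizes is thus $t'(a,\dots,a,\sigma)$ plus a sum of $o(n)$ vectors $\mathbf e_l-\mathbf e_i$ with $i\le q$. By (H1), the complete multipartite graph on these parts has an $H$-factor.

The blow-up lemma [14] says that a multipartite graph whose pairs are $(\varepsilon',\beta')$-superregular contains every bounded-degree subgraph of the complete multipartite graph on the same parts. Here $\varepsilon'$ must be small in terms of $\beta'$, the degree bound and the number of parts. Our pairs are $(\varepsilon^{1/3},\beta/3)$-superregular by (P1)–(P3). Since $\beta$ may tend to zero as slowly as we wish, the lemma applies and gives an $H$-factor. This is a contradiction. ∎

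*Proof of Theorem 1.* The objects $\mathcal F,g,H,a$ were computed from the code of $\mathcal M$ alone. By Kleene's recursion theorem, there is a machine $\mathcal M$ that computes $g$ and $a$ from its own code and then accepts $N$ exactly when $gN/a$ is an integer in $S$. The first stage does not depend on the input, so $\mathcal M$ runs in polynomial time. Lemma 9 with $N=at/g$ gives $\kappa(t)=11+\mathbf 1_S(t)$ for large $t$. Apply Proposition 10. ∎

## 4. Ordered barriers

From now on, $H$ is ordered.

**Optimal bottles exist.** A rational $q+\theta$ is admissible exactly when every permutation of $(1,\dots,1,\theta)$ lies in the cone generated by the size vectors of interval $s$-colourings. For fixed $s$, this condition defines a possibly empty closed interval of $\theta\in[0,1]$ with rational endpoints. The case $\theta=0$ is the case $\theta=1$ with one class fewer. Since $h$ is admissible, $\chi^*_{cr}$ is rational and admissible.

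In particular, $\chi^*_{cr}>r-1$. If $\chi^*_{cr}<r$, averaging the permutations shows that $r$ is admissible too. For either value of $\chi$ in Theorem 3, we may therefore fix $b$ so that every separated bottle has an $H$-factor.

**Fans.** A *fan* is a separated complete $(r+1)$-partite graph in which one class is a single vertex $v$, the *centre*, and the other classes have at least $\nu$ vertices.

**(F)** *If $y$ lies in a class immediately before or after $v$, then some $(h-1)$-set in the fan links $v$ and $y$.*

To see this, embed an interval $r$-colouring of $H$ in the other $r$ classes so that it uses $y$, and replace $y$ by $v$. In particular, if all copies of $H$ have the same weight, then $v$ and $y$ have the same weight.

**Heredity.** Deleting core vertices preserves being a barrier. Taking a random subset of the core shows that $\tau_H(Cn)=O(\tau_H(n))$ for fixed $C$, and likewise for $\tau^*_H$.

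This also explains why these are Turán functions. The vertices outside the core cut it into boundedly many intervals. In a lattice barrier, the weight is constant on every such interval with more than $h$ vertices, since any two of its vertices can be exchanged in a copy of $H$. Smaller intervals contribute only $O(1)$ to the density. After deleting them, being a barrier depends only on which distributions over the intervals, classes and extra vertex are realised by copies of $H$. So it amounts to avoiding one of finitely many lists of patterns.

### The lower bounds in Theorem 3

Take a barrier of large density $\tau$ whose core has at most $n$ vertices. Pass to an induced subgraph of the core with minimum degree at least $\tau$, on $N$ vertices say.

Fix a small constant $c>0$. Choose an integer $m$ such that $n'=\chi m$ is a multiple of $h$ and $D=N-m$ lies in $[c\tau,2c\tau]$. Put $k=\lfloor cD\rfloor$. Omit the extra vertex, if there is one. Enlarge each of $X_2,\dots,X_q$ to an independent interval of size $m-k$, and enlarge $X_s$ to size $\theta m-D+(q-1)k$.

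The resulting graph has $n'\le\chi n$ vertices and minimum degree at least $n'-m+k$. Every copy of $H$ in it corresponds to a copy of the same weight in the barrier.

For a space barrier, we may take the weights from a finite list depending only on $H$, because there are finitely many possible sets of distributions of copies over the classes. The total weight is $(w_1-w_s)D+O(k)=\Omega(\tau)$ if $c$ is small. Every $H$-tiling therefore misses $\Omega(\tau)$ vertices.

For a lattice barrier, form a second graph. Delete one vertex from a class outside the core, and add a vertex of different weight, either to another such class or as the extra vertex. The minimum degree drops by at most one. The two graphs have different total weights, while all copies of $H$ in them have the same weight. So one of them has no $H$-factor.

Since $k=\Omega(\tau)$, both lower bounds follow, using heredity to replace $\chi n$ by $n$. ∎

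### Corollary 4 follows from Theorem 3

Suppose a core contains a separated $K_{\nu,\nu}$ with sides $Y,Y'$, each lying within one of the intervals into which the core is cut.

For space-barrier weights, consider a bottle with large classes in the positions of $Y,X_2,\dots,X_q$ and neck in the position of $Y'$. Its weight is $\theta b(w_1-w_s)>0$. So some copy in its $H$-factor has positive weight. The same interval colouring can be realised in the frame, a contradiction.

For lattice-barrier weights, (F) shows that all vertices of $Y,Y',X_2,\dots,X_r$ have equal weight. The extra vertex is the centre of a fan on these sets, so it has that weight too. This is again a contradiction.

The Kővári–Sós–Turán theorem [10] now bounds the number of core edges between any two intervals by $O(N^{2-1/\nu})$, where $N$ is the size of the core. Repeated halving gives the same bound within an interval when $\nu\ge2$. When $\nu=1$ the core has no edges. Thus $\tau_H(n)$ and $\tau^*_H(n)$ are $O(n^{1-1/\nu})$. The lower bound for $K_{2,2,2}$ is the example in the introduction. ∎

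## 5. Balancing the parts

We return to the setting of Section 2.

**Lemma 11.** *Let $i\ge1$ and $|Z|=o(n)$, and let $J$ be an induced subgraph of $G[A_i]-Z$. Let $P_2,\dots,P_s\subseteq V\setminus A_i$ be sets, not necessarily distinct, such that $\Omega(n^q)$ tuples in $P_2\times\dots\times P_s$ are cliques.*

*Then there is a frame whose core is an induced subgraph of $J$ with at least $e(J)/2$ edges, with the following property. Every copy of $H$ in the frame becomes a copy in $G-Z$ when, for each $l\ge2$, its vertices in $X_l$ are replaced by suitable vertices of $P_l$.*

*The same holds with an extra vertex $v\notin A_i\cup Z$, provided $v$ is completely joined to $J$ and to all but one of the $P_l$.*

*Proof.* Divide $V$ into a large constant number of nearly equal intervals. At most $4q$ of them meet more than $e(J)/(2q)$ edges of $J$. Exclude those intervals and the one containing $v$. By averaging, there are distinct remaining intervals $I_2,\dots,I_s$ such that $\Omega(n^q)$ of the given cliques lie in $I_2\times\dots\times I_s$.

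Delete these intervals from $J$, and place $X_l$ in the position of $I_l$. By (P1), any $h$ core vertices are completely joined to $\Omega(n^q)$ of these cliques that avoid $Z$. Supersaturation gives a blow-up of them with classes of size $h$, which supplies the required vertices. ∎

**Lemma 12.** *Suppose that every space barrier with core of size at most $n$ has density $o(k)$. Let $|Q|=o(k)$, and let $V\setminus Q\subseteq V'\subseteq V$ satisfy $V'\cap Q\cap A_0=\emptyset$. Then $G-Q$ has a negligible $H$-tiling whose removal from $V'$ leaves imbalance $O(k)$. If $\delta(G)\ge n-m+k$, we can achieve imbalance $\tilde O(1)$.*

*Proof.* We first find bottles that reduce a surplus in $A_0$. Let $l\ge1$, and let $Z$ be negligible. There is a separated bottle in $G-Z$ whose imbalance is a positive multiple of $\mathbf e_0-\mathbf e_l$:

* If $\theta<1$, use Lemma 5 and put the neck in $A_l$.
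* If $\theta=1$ and $j\le q$, then $A_0$ contains $\Omega(n^{u+2})$ cliques of size $u+2$, by greedy choice and (P4). Extend them into every part except $A_l$, supersaturate and tidy.
* If $j=s$, use Lemma 5 with $i=0$ and omit the class in $A_l$. This works as long as $|A_0\setminus Z|\ge\beta^{-C}$.

Call these *shifting bottles*.

Let $(d_i)$ be the imbalance of $V'$. It is negligible and has sum zero. Write it as $\sum f_{il}(\mathbf e_i-\mathbf e_l)$, summed over pairs with $d_i>0>d_l$, where $0\le f_{il}\le d_i$.

For the first assertion, call $i\ge1$ *active* if $d_i\ge k$. For the second, call it active if $d_i>0$. Put $D_i=d_i+k$. In both cases, the degree condition gives $\delta(G[A_i])\ge D_i/3$ for active $i$.

Fix an active $i$. Consider the copies of $H$ in $G-Q$; if $j=s$, consider only those avoiding $A_0$. They have boundedly many possible imbalance vectors. Along a subsequence, each vector either has $\omega(D_i)$ disjoint copies, in which case we call it *plentiful*, or has only $O(D_i)$ disjoint copies. So there is a set $Z\supseteq Q$ of size $O(D_i)$ that meets every copy under consideration whose vector is not plentiful.

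*Claim. If $d_l<0$, then $\mathbf e_i-\mathbf e_l$ is a nonnegative combination of plentiful vectors.*

Suppose not. By Farkas' lemma, there are weights $w_0,\dots,w_j$ on the parts with $w_i>w_l$ that are nonpositive on all plentiful vectors. Imbalance vectors have sum zero, so we may add a constant to arrange $\sum_a\alpha_aw_a=0$. The weight of any set then equals the weight of its imbalance. Thus every copy under consideration that avoids $Z$ has weight at most zero.

If $j\le q$, then $w_0\le w_l<w_i$; for $l\ne0$ this follows from the $H$-factor of a shifting bottle. Let $P_2,\dots,P_s$ list the parts other than $A_0$ and $A_i$, followed by $s-j$ repetitions of $A_0$. If $j=s$, let them list the parts other than $A_0$ and $A_i$, with $P_s=A_l$. In both cases, greedy choice gives $\Omega(n^q)$ cliques in their product.

By (P1), the set $Z$ meets $o(D_in)$ edges of $G[A_i]$. So $J=G[A_i]-Z$ has $\Omega(D_in)$ edges. Lemma 11 gives a frame of density $\Omega(D_i)$, and the weights of the parts make it a space barrier. Since $D_i\ge k$, this contradicts the hypothesis and proves the claim.

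Process the active indices in increasing order of $D_i$. For each one, use the claim and round its coefficients to choose $O(D_i)$ disjoint copies with total imbalance $\sum_lf_{il}(\mathbf e_i-\mathbf e_l)+O(1)$. This can be done greedily, because only $O(D_i)$ vertices have been used so far.

Finally, use shifting bottles for the terms with $i=0$. If $j=s$, then $d_0=|A_0\setminus Q|$ and none of these vertices has been used. We can therefore continue until the error is $\tilde O(1)$. Inactive indices contribute $O(k)$ for the first assertion and nothing for the second. ∎

*Proof of the upper bound in Theorem 3(i).* Suppose $\lambda(H,n)/(1+\tau_H(n))\to\infty$ along a sequence. Choose $k=o(\lambda(H,n))$ with $k/(1+\tau_H(n))\to\infty$. Apply Lemma 12 with $Q=\emptyset$ to the extremal graphs, and then apply Lemma 7. The resulting $H$-tiling misses only $O(k)$ vertices, a contradiction. ∎

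## 6. The upper bound in Theorem 3(ii)

Let $r\ge3$ and $\chi=\chi_{\rm til}$. Suppose there is a sequence of graphs $G$ with $h\mid n$ and no $H$-factor such that
$$\delta(G)\ge n-m+k,\qquad k/(1+\tau^*_H(n))\to\infty.$$
By (1), $k=o(n)$. We may assume that $G$ is edge-minimal subject to this degree bound. By Lemmas 8 and 12, $G$ is not closed.

### 6.1 Reduction to $\chi=j=r$

If $\chi<r$, then $\chi^*_{cr}<r$ and $H$ has no local barrier. For such $H$ with $r\ge3$, [7, Claim 10.6] states that $\delta(G)\ge(1-1/(r-1)+\eta)n$, for any fixed $\eta>0$, implies that $G$ is closed. This applies because $\chi>r-1$. Hence $\chi\ge r$.

Suppose $\chi=r$ and $j=q$. Then $|A_0|=m+o(n)$, and $A_0$ spans $\Omega(n^2)$ edges. So some edge joins two typical vertices that each have $\Omega(n)$ neighbours in $A_0$. Both have degree $n-m+\Omega(n)$, contradicting edge-minimality.

Now suppose that $\chi>r$, or that $\chi=r$ and $j<q$. We show that $G$ is closed. Call an edge *rich* if it lies in at least $cn^{r-1}$ copies of $K_{r+1}$, for a small constant $c>0$. We claim:

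1. Every neighbourhood contains $\Omega(n^r)$ copies of $K_r$.
2. Any two typical vertices are joined by $\Omega(n)$ paths of two rich edges or by $\Omega(n^2)$ paths of three rich edges.

If $\chi>r$, greedy extension shows that every edge is rich. The same holds if $\chi=r$ and $j=0$: extend the edge to a $K_{r-1}$ and apply (P4) to its common neighbourhood. Both claims follow in these cases.

Let $\chi=r$ and $1\le j<q$. Every vertex of $A_0$ lies in $\Omega(n^{u+1})$ copies of $K_{u+2}$ in $A_0$: extend it to a $K_u$ and apply (P4). Hence every edge between typical vertices in different parts is rich, which gives claim 2. Also, $G-A_i$ contains $\Omega(n^r)$ copies of $K_r$ for each $i\ge1$. This gives claim 1 for a vertex with at most $\eta n$ neighbours in some $A_i$, where $\eta$ is a small constant. Any other vertex lies in $A_0$, and we extend its copies of $K_{u+2}$ using its neighbours in the other parts.

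Fix $x,x'\in V$. Choose $r$-cliques $K\subseteq N(x)$ and $K'\subseteq N(x')$ of typical vertices. Join one vertex of $K$ to all other vertices of $K\cup K'$ by paths as in claim 2. Extend each edge of these paths to a $K_{r+1}$. For some graph $\Gamma$ of bounded size, this gives $\Omega(n^{|\Gamma|})$ embeddings. So, for large fixed $p$, there are $\Omega(n^{p|\Gamma|})$ separated blow-ups of these configurations, with classes of size $p$ that straddle neither $x$ nor $x'$.

In each blow-up, (F) links $x$ to a class of $K$ and $x'$ to a class of $K'$. It also links consecutive classes of every $K_{r+1}$. Concatenating disjoint links gives a set of bounded size that links $x$ and $x'$. Pad it with copies of $H$ to a fixed size $\ell-1$. Each such set lies in $O(n^{p|\Gamma|-\ell+1})$ blow-ups, so $G$ is closed, a contradiction.

### 6.2 Types

We now have $\chi=j=r$, and $E=A_0$ is negligible. The intersections of $A_1,\dots,A_r$ with the cells are the *ordinary types*. By passing to a subsequence and choosing $\beta$ slowly, we may assume that each is either negligible or *linear*, meaning of size $\Omega(n)$. The *type vector* of a set records how many vertices it has in each type.

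A vertex $x\in E$ is *attached* to a linear type if it has at least $\beta^2n$ neighbours in it. By (P2), it is attached to a type in each of $A_1,\dots,A_r$. As $r\ge3$, its attached types contain more than $n/2$ vertices in total.

Choosing fans greedily shows that $x$ lies in $\Omega(\beta^2n)$ copies of $H$ that are disjoint apart from $x$ and otherwise use only linear types. For $\Omega(\beta^2n)$ of them, the other $h-1$ vertices have the same type vector $z(x)$. Call these copies *standard*.

Partition $E$ into boundedly many further types according to $z(x)$ and the set of attached types. Along a subsequence, every type is either *large*, of size $\Omega(k)$, or *small*, of size $o(k)$.

Let $v\in A_l$ with $l\ge1$, and let $Z$ be a set of $o(k)$ other vertices. One of the following cases holds.

**(a)** *$v$ has at least $k/2$ neighbours in $A_l$.* Take any linear-size sets $P_i\subseteq A_i$ for $i\notin\{0,l\}$. By (P1) and tidying, $v$ is the centre of a fan in $G-Z$ with one class inside a type in $A_l$ and one class in each $P_i$.

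If (a) fails, then $v$ has negligibly many non-neighbours outside $A_l$.

**(b)** *Case (a) fails, and $v$ has at least $k/2$ neighbours in $E$.* Apply Lemma 5 to $\Omega(k)$ of these neighbours that have the same type. It shows that $v$ is the centre of a fan in $G-Z$ with one class in a large type $F\subseteq E$ and all other classes in types attached to $F$.

**(c)** *Neither case holds.* Then $|N(v)\cap A_i|\ge m$ for some $i\notin\{0,l\}$. So $J=G[N(v)\cap A_i]-Z$ has minimum degree at least $k/2$. Choose any linear type in each part other than $A_0$ and $A_i$. Intersect those outside $A_l$ with $N(v)$, and apply Lemma 11. We obtain a frame of density $\Omega(k)$ with extra vertex $v$. By the choice of $k$, it is not a lattice barrier.

**Claim A.** *Every vertex lies in a copy of $H$ avoiding any given set of $o(k)$ other vertices.*

*Proof.* For vertices of $E$, use standard copies. In cases (a) and (b), use (F). In case (c), $v$ must lie in a copy of $H$ in the frame. Otherwise, weight $1/2$ on $v$ and $0$ elsewhere would make it a lattice barrier. ∎

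Call a type vector *abundant* if $\Omega(k)$ disjoint copies of $H$ have that vector. Along a subsequence, every other vector has only $o(k)$ disjoint copies. Let $\Lambda$ be the lattice generated by the abundant vectors. It is supported on the large types.

**Claim B.** *$\Lambda$ contains every integer vector on the large types whose sum is divisible by $h$.*

*Proof.* Abundant vectors exist and have sum $h$. So if the claim fails, $\Lambda$ misses a difference of two unit vectors. There is then a nonconstant weighting $w$ of the large types, with values in $\mathbb R/\mathbb Z$, that vanishes on $\Lambda$.

Choose a set $Z$ of $o(k)$ vertices that contains the small types and meets all copies with non-abundant vectors. Every copy of $H$ in $G-Z$ has weight zero.

We first find a value $w_*$ such that every large type in $E$ has weight $w_*$, and all but at most one of $A_1,\dots,A_r$ contain a linear type of weight $w_*$.

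Suppose $F\subseteq E$ is a large type. Choose any attached types, one in each of $A_1,\dots,A_r$. Lemma 5 gives a separated complete $(r+1)$-partite graph in $G-Z$ with classes in $F$ and these types. By (F), they all have weight $w(F)$. Any two types in $E$ share an attached type, so $w_*=w(F)$ works.

If $E$ contains no large type, then $|E|=o(k)$. Some $A_i$ has size at least $m-o(k)$, and $G[A_i]-Z$ has minimum degree at least $k/2$. Apply Lemma 11 with linear types from the other $r-1$ parts. The frame is not a lattice barrier, so these types have a common weight $w_*$.

Next fix $l\ge1$ such that every $A_i$ with $i\notin\{0,l\}$ contains a linear type of weight $w_*$. Choose separated linear-size subsets $P_i$ of these types, and let $P$ be the first of them in the order. Let $V^*$ be the set of vertices of $A_l\setminus Z$ whose weight is not $w_*$. We show that $V^*$ is empty.

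A vertex $v\in V^*$ cannot satisfy (b), by (F). It cannot satisfy (c) either: since $r\ge3$, we could give the frame a class of weight $w_*$, making it a lattice barrier. So $v$ satisfies (a), and is the centre of a fan with classes in the $P_i$ and one class $Y\subseteq A_l$. By (F), the only class next to $v$ is $Y$. Thus $v$ is first or last in the fan, and $Y\subseteq V^*$.

If some vertex of $V^*$ precedes $\max P$, take $v$ to be the last such vertex. It is not last in its fan, since a second set $P_i$ follows $P$. So it is first, and $Y$ lies between $v$ and the class in $P$. This contradicts the choice of $v$.

Otherwise, if $V^*\ne\emptyset$, take $v=\min V^*$. The class in $P$ precedes $v$, so $v$ is last in its fan. Then $Y$ precedes $v$, again a contradiction.

Hence $V^*=\emptyset$. Every one of $A_1,\dots,A_r$ now contains a linear type of weight $w_*$, so the argument applies to every $l$. Thus $w$ is constant, a contradiction. ∎

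### 6.3 Constructing the factor

By Claim A, we can greedily cover the small types with $o(k)$ disjoint copies of $H$.

For each abundant vector, choose $2\lceil\sqrt k\rceil$ further copies, all disjoint. Add half of them to the tiling, and keep the others as *spares*. Cover each vertex of $E$ that lies in a spare by a standard copy, otherwise disjoint from all earlier choices.

Let $Q$ consist of all vertices chosen so far, and let $V'$ be the set of vertices not in the tiling. The hypotheses of Lemma 12 hold, so we can extend the tiling to leave imbalance $\tilde O(1)$. In particular, only $\tilde O(1)$ vertices of $E$ remain uncovered. Cover them with standard copies avoiding $Q$.

The uncovered set $U$ now lies in the large ordinary types and has imbalance $\tilde O(1)$. So there is an integer vector $y$ on these types, with entries $\tilde O(1)$, such that subtracting $y$ from the type vector of $U$ leaves nonnegative multiples of $b$ with equal sums over $A_1,\dots,A_r$. Since $h$ divides both $|U|$ and $rb$, it divides the sum of $y$.

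By Claim B, $y$ is an integer combination of abundant vectors. There are boundedly many possible vectors, so the coefficients can be taken to be $\tilde O(1)=o(\sqrt k)$. Modify the tiling as follows.

* For each positive coefficient, add that many spares, first removing the standard copies at their vertices in $E$.
* For each negative coefficient, remove the corresponding number of copies from the first half, and cover their vertices in $E$ by new standard copies.

The vector $y$ vanishes on the types in $E$. So, for each such type, equally many standard copies are added and removed, and their contributions cancel. The type vector of the uncovered set therefore decreases by exactly $y$.

The last assertion of Lemma 7 now tiles the uncovered set perfectly with separated bottles. Each has an $H$-factor, so $G$ has an $H$-factor. This contradiction completes the proof of Theorem 3. ∎

## References

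For the regularity and counting lemmas, see [9]. For the probabilistic estimates, see [3].

1. N. Alon, R. Yuster, *$H$-factors in dense graphs*, J. Combin. Theory Ser. B 66 (1996).
2. J. Balogh, L. Li, A. Treglown, *Tilings in vertex ordered graphs*, arXiv:2007.10832.
3. N. Alon, J. Spencer, *The Probabilistic Method*, Wiley.
4. O. Cooley, D. Kühn, D. Osthus, *Perfect packings with complete graphs minus an edge*, European J. Combin. 28 (2007).
5. A. Dawar, E. Kopczyński, *Bounded degree and planar spectra*, arXiv:1609.01789.
6. P. Erdős, A. Rényi, V. T. Sós, *On a problem of graph theory*, Studia Sci. Math. Hungar. 1 (1966).
7. A. Freschi, A. Treglown, *Dirac-type results for tilings and coverings in ordered graphs*, arXiv:2112.02909.
8. W. Gao, J. Han, Y. Zhao, *Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles*, arXiv:1612.07247.
9. J. Komlós, M. Simonovits, *Szemerédi's regularity lemma and its applications in graph theory*, in Combinatorics, Paul Erdős is Eighty, Vol. 2 (1996).
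10. T. Kővári, V. T. Sós, P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954).
11. A. Hajnal, E. Szemerédi, *Proof of a conjecture of P. Erdős*, in Combinatorial Theory and its Applications II (1970).
12. H. Hatami, S. Norine, *Undecidability of linear inequalities in graph homomorphism densities*, J. Amer. Math. Soc. 24 (2011).
13. J. Komlós, *Tiling Turán theorems*, Combinatorica 20 (2000).
14. J. Komlós, G. Sárközy, E. Szemerédi, *Blow-up lemma*, Combinatorica 17 (1997).
15. J. Komlós, G. Sárközy, E. Szemerédi, *Proof of the Alon–Yuster conjecture*, Discrete Math. 235 (2001).
16. D. Kühn, D. Osthus, *The minimum degree threshold for perfect graph packings*, Combinatorica 29 (2009).
17. R. Lang, *Tiling dense hypergraphs*, arXiv:2308.12281.
18. H. Li, X. Liu, *Turing universality, computability, and incompleteness in hypergraph Turán theory*, arXiv:2609.04295.
19. A. Lo, K. Markström, *$F$-factors in hypergraphs via absorption*, Graphs Combin. 31 (2015).
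20. V. Rödl, A. Ruciński, E. Szemerédi, *A Dirac-type theorem for 3-uniform hypergraphs*, Combin. Probab. Comput. 15 (2006).
21. A. Shokoufandeh, Y. Zhao, *Proof of a tiling conjecture of Komlós*, Random Structures Algorithms 23 (2003).
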